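# A Delorme–Guichardet theorem for all tracial von Neumann algebras and all domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterson characterized property (T) for II₁ factors by the innerness of closable derivations whose domain contains a non-Γ set. We remove both the factoriality assumption and the restriction on the domain. A separable tracial von Neumann algebra has property (T) if and only if every closable derivation is implemented by a vector in the completion of its bimodule for convergence in measure. The same conclusion holds, on any tracial algebra, for each derivation whose semigroup converges uniformly. As an application, every finite generating set of a diffuse $L^2$-rigid algebra has free Stein dimension one, which answers a question of Charlesworth and Nelson.

## 1. Introduction

Let $(N,\tau)$ be a von Neumann algebra with a faithful normal tracial state, unit ball $(N)_1$ and center $Z(N)$. A *bimodule* $\mathcal H$ is a Hilbert space with commuting normal left and right actions of $N$. We write $[x,\xi]=x\xi-\xi x$, and $\mathcal H^N$ for the space of central vectors. All Hilbert norms are denoted by $\|\cdot\|_2$ and operator norms by $\|\cdot\|_\infty$. Inner products are linear in the first variable.

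A *domain* is a weakly dense unital $*$-subalgebra $D\subset N$. A derivation $\delta:D\to\mathcal H$ is

- *closable* if it is closable as an operator from $L^2(N)$ to $\mathcal H$;
- *norm-closable* if it is closable as an operator from $(N,\|\cdot\|_\infty)$ to $\mathcal H$;
- *inner* if $\delta=[\cdot,\xi]$ for some $\xi\in\mathcal H$;
- *approximately inner* if it is the pointwise limit of a net of inner derivations.

Call a normal completely positive map $\phi:N\to N$ *sub-Markov* if $\phi(1)\le1$ and $\tau\circ\phi\le\tau$. The algebra $N$ has *property (T)* [CJ, Po] if for every $\varepsilon>0$ there are a finite $F\subset N$ and $\gamma>0$ such that every sub-Markov $\phi$ satisfies
$$\max_{x\in F}\|\phi(x)-x\|_2\le\gamma\quad\Longrightarrow\quad\sup_{x\in(N)_1}\|\phi(x)-x\|_2\le\varepsilon .$$

### Previous results

A finite subset $F$ of a II₁ factor is a *non-Γ set* if $\|\xi\|_2\le K\max_{x\in F}\|[x,\xi]\|_2$ for some $K$ and all $\xi\in L^2(N)\ominus\mathbb C$. It is a *non-amenability set* if this inequality holds on the coarse bimodule $L^2(N)\otimes L^2(N)$.

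- **Peterson** [Pe1, Theorems 0.1 and 3.2] proved that a closable derivation on a separable property (T) factor is inner if its domain contains a non-Γ set. Conversely, a finite factor has property (T) if all closable derivations on some domain of countable linear dimension are inner.
- **Dabrowski and Ioana** [DI, Theorem 1.1] proved that on an $L^2$-rigid II₁ factor, a real closable derivation into a multiple of the coarse bimodule is inner if its domain contains a non-amenability set. They note that this fails without the condition on the domain.
- **Charlesworth and Nelson** [CN, §5] deduced that a finitely generated domain in an $L^2$-rigid II₁ factor has free Stein dimension one if it contains a non-amenability set. They ask whether this hypothesis can be removed.

Kumar and Wirth [KW] recently extended $L^2$-rigidity to nontracial algebras, and they quote the characterization of property (T) in Peterson's form. I know of no version for arbitrary domains or arbitrary center.

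### New results

Peterson's hypotheses cannot simply be deleted. Every II₁ factor has a non-inner closable derivation, and the property (T) algebra $\ell^\infty(\mathbb N)$ has one on every domain of countable dimension (Section 6). One has to allow implementing vectors that are measurable but not square integrable.

For $\xi\in\mathcal H$ put
$$|\xi|_0=\inf\{\|1-p\|_2+\|p\xi p\|_2:\ p\in N\text{ a projection}\}.$$
Let $\widehat{\mathcal H}$ be the completion of $\mathcal H$ for the metric $|\xi-\eta|_0$. This is a version of Thom's rank completion [T]. For $\mathcal H=L^2(N)$ it is the algebra of affiliated operators, with convergence in measure. We call $\delta:D\to\mathcal H$ *inner in measure* if $\delta=[\cdot,\xi]$ for some $\xi\in\widehat{\mathcal H}$.

**Theorem A.** *For a tracial von Neumann algebra $N$ with separable predual, the following are equivalent.*

1. *$N$ has property (T).*
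2. *Every closable derivation, on any domain and into any bimodule, is inner in measure.*
3. *On some domain of countable linear dimension, every closable derivation is inner in measure.*

*Moreover, if $N$ has property (T), separable or not, then for every derivation on every domain*
$$\text{norm-closable}\iff\text{closable}\iff\text{approximately inner}\iff\text{inner in measure}.$$

Thus the theorem classifies the closable derivations of a property (T) algebra. Section 6 recovers Peterson's theorem from it, and shows that his non-Γ hypothesis is necessary for ordinary innerness on domains of countable dimension.

The main step concerns a single derivation and does not use property (T). Real derivations and their semigroups are recalled in Section 2.2.

**Theorem B.** *Let $N$ be any tracial von Neumann algebra, and let $\delta:D\to\mathcal H$ be a real closable derivation with semigroup $\phi_t=\exp(-t\delta^*\bar\delta)$. Suppose that*
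$$\lim_{t\to0}\ \sup_{x\in(N)_1}\|\phi_t(x)-x\|_2=0.\tag{U}$$
*Then $\delta$ is inner in measure, and it is the pointwise limit of a sequence of inner derivations.*

As in [DI], we call $N$ *$L^2$-rigid* if (U) holds for every real closable derivation into a countable multiple of the coarse bimodule. Property (T) algebras are $L^2$-rigid. By [Pe2], so are nonamenable II₁ factors that are non-prime or have property Γ.

**Corollary C.** *Let $N$ be $L^2$-rigid.*

1. *All finitely generated domains in $N$ have the same free Stein dimension. It equals $1$ if $N$ is diffuse.*
2. *Let $B\ne\mathbb C1$ be a unital $*$-subalgebra of $N$, and let $X=X^*\in N$ be algebraically free from $B$, with $B[X]$ weakly dense. Then Voiculescu's difference quotient $\partial_{X:B}$ is not norm-closable, and the conjugate variable $J(X:B)$ does not exist, even in $L^1(N)$.*

Part 1 answers the question of [CN]. Part 2 strengthens [Pe1, Corollary 3.3], which excludes conjugate variables in $L^2$ for property (T) factors when $B[X]$ contains a non-Γ set.

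The main new tool is Theorem 3.1, a Poincaré inequality in measure that holds with a universal constant in every bimodule.

## 2. Preliminaries

### 2.1 The completion

In a tracial algebra, the trace of the left support is subadditive, and the left support of $xqy$ has trace at most $\tau(q)$ when $q$ is a projection. We use these facts freely.

Since $\tau(1-p\wedge q)\le\tau(1-p)+\tau(1-q)$, the function $|\cdot|_0$ is subadditive. It is bounded by $\|\cdot\|_2$, and contractive bimodule maps do not increase it. If $|\xi|_0=0$, there are projections $p_n\to1$ with $p_n\xi p_n\to0$, so $\xi=0$ by normality.

Given $x\in(N)_1$ and a projection $p$, let $l$ be the left support of $x(1-p)$ and put $q=p\wedge(1-l)$. Then $\tau(1-q)\le2\tau(1-p)$ and $qx\xi q=qx(p\xi p)q$. With the symmetric argument on the right, this gives
$$|x\xi|_0,\ |\xi x|_0\le2|\xi|_0\qquad(x\in(N)_1).\tag{2.1}$$
So both actions of $N$, all contractive bimodule maps, and (2.1) extend to $\widehat{\mathcal H}$.

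For $\xi\in\mathcal H$ define
$$d(\xi)=\inf_{\zeta\in\mathcal H^N}|\xi-\zeta|_0 .$$
By (2.1), $|[x,\xi]|_0\le4d(\xi)$ for $x\in(N)_1$.

**Lemma 2.1.**

(a) *If $\eta_j\in\mathcal H$ and $d(\eta_i-\eta_j)\to0$ as $i,j\to\infty$, then there is $\xi\in\widehat{\mathcal H}$ with $[x,\eta_j]\to[x,\xi]$ in $\widehat{\mathcal H}$ for all $x\in N$.*

(b) *A derivation that is inner in measure is closable.*

*Proof.* (a) Each sequence $[x,\eta_j]$ is Cauchy for $|\cdot|_0$. After passing to a subsequence and adding central vectors, $(\eta_j)$ is itself Cauchy. Let $\xi$ be its limit.

(b) It suffices to show that $x_n\xi\to0$ and $\xi x_n\to0$ whenever $\xi\in\widehat{\mathcal H}$, $x_n\in N$ and $\|x_n\|_2\to0$. Put $\varepsilon_n=\|x_n\|_2^{1/2}$ and $q_n=1_{(\varepsilon_n,\infty)}(|x_n^*|)$. Then $\|q_n\|_2\le\varepsilon_n$ and $\|(1-q_n)x_n\|_\infty\le\varepsilon_n$. Also $|q_n\eta|_0\le\|q_n\|_2$ for every $\eta$. Hence, for any $\xi_0\in\mathcal H$ and large $n$,
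$$|x_n\xi|_0\le\varepsilon_n+\varepsilon_n\|\xi_0\|_2+2|\xi-\xi_0|_0 .$$
So $x_n\xi\to0$. The other side is symmetric. ∎

### 2.2 Three standard constructions

A bimodule is *real* if it carries an antiunitary involution $J$ with $J(x\xi y)=y^*(J\xi)x^*$. A vector is *real* if $J\xi=\xi$. A derivation is *real* if $\delta(x^*)=J\delta(x)$.

For any bimodule $\mathcal H$, the sum $\mathcal H\oplus\overline{\mathcal H}$ is real, with $J$ the flip. Any derivation $\delta$ into $\mathcal H$ has a real *double*
$$\tilde\delta(x)=\delta(x)\oplus\overline{\delta(x^*)}.$$

**The GNS construction** [Po]. For a sub-Markov map $\phi$ there is a bimodule with a cyclic vector $\xi_\phi$ such that $\langle x\xi_\phi y,\xi_\phi\rangle=\tau(\phi(x)y)$. We have $\|x\xi_\phi\|_2,\|\xi_\phi x\|_2\le\|x\|_2$. For $x\in(N)_1$,
$$\begin{aligned}\|[x,\xi_\phi]\|_2^2&\le2\|x-\phi(x)\|_2,\\ \|x-\phi(x)\|_2&\le\|[x,\xi_\phi]\|_2+\|1-\phi(1)\|_2 .\end{aligned}\tag{2.2}$$
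The first inequality follows by expanding the square. The second follows from $\langle[x,\xi_\phi],\xi_\phi y\rangle=\tau((\phi(x)-\phi(1)x)y^*)$. If $\phi$ is symmetric for $\tau$, then $J(x\xi_\phi y)=y^*\xi_\phi x^*$ makes the bimodule real.

**Semigroups** ([Sa, DL]; see also [OP, §4]). Let $\delta$ be a real closable derivation. Then $A=N\cap\operatorname{dom}\bar\delta$ is a $*$-algebra, on which $\bar\delta$ is a real derivation. With $\Delta=\delta^*\bar\delta$, the operators $\phi_t=e^{-t\Delta}$ and $(1+\Delta)^{-1}$ restrict to normal, unital, trace-preserving completely positive maps on $N$.

**Semicircular systems** ([Sh]; see also [KV, §3]). Let $\mathcal H$ be real, and form the Fock space
$$\mathcal F=L^2(N)\oplus\mathcal H\oplus(\mathcal H\otimes_N\mathcal H)\oplus\cdots$$
with vacuum $\Omega=1\in L^2(N)$. A vector $\xi\in\mathcal H$ is *bounded*, with constant $c$, if $\|x\xi\|_2,\|\xi x\|_2\le c\|x\|_2$ for all $x\in N$. Its creation operator then satisfies $\|\ell(\xi)\|_\infty\le c$ and $\ell(\xi)^*N\ell(\xi)\subset N$.

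Let $M$ be the von Neumann algebra generated by $N$ and all operators $\ell(\xi)+\ell(J\xi)^*$. Then $\Omega$ is a cyclic and separating trace vector for $M$. Thus $L^2(M)=\mathcal F$ as $N$-bimodules, and the adjoint operation restricts to $J$ on $\mathcal H$. We identify a bounded vector $\xi$ with $\ell(\xi)+\ell(J\xi)^*\in M$, so the bounded vectors form the space $\mathcal H\cap M$.

We need a truncation estimate. Suppose $\eta\in\mathcal H$ and $J\eta=\pm\eta$. Define $h\in L^1(N)_+$ by $\langle\eta y,\eta\rangle=\tau(hy)$, and put $q=1_{[0,C]}(h)$. Since $\|y^*\eta\|_2^2=\|\eta y\|_2^2=\tau(hyy^*)$, the vector $q\eta q$ is bounded with constant $\sqrt C$, and
$$\|q\eta q\|_\infty\le2\sqrt C,\qquad\|\eta-q\eta q\|_2\le2\,\tau\big(h1_{(C,\infty)}(h)\big)^{1/2}.\tag{2.3}$$
If $\eta$ is central, so are $h$ and $q\eta q$. Hence real vectors are limits of bounded real vectors, and real central vectors are limits of bounded real central vectors.

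### 2.3 Norm-closability suffices

See [H] for a commutative analogue of the next lemma.

**Lemma 2.2.** *If $\delta$ is norm-closable, then its double $\tilde\delta$ is closable.*

*Proof.* The double is norm-closable, so we may assume that $\delta$ is real and prove that it is closable. Let $\|x_n\|_2\to0$ and $\delta(x_n)\to\eta$. By reality we may assume $x_n=x_n^*$.

Let $\mathcal G$ be the closure of the graph of $\delta$ in $(N,\|\cdot\|_\infty)\times\mathcal H$. For $x=x^*\in D$ and a polynomial $f$, we have $\delta(f(x))=f^{[1]}(L_x,R_x)\delta(x)$. Here $f^{[1]}$ is the divided difference, and $L_x,R_x$ are the two actions of $x$. By polynomial approximation in $C^1$,
$$\big(f(x),\,f^{[1]}(L_x,R_x)\delta(x)\big)\in\mathcal G\qquad(f\in C^1(\mathbb R)).$$

Take $\varepsilon_n=\|x_n\|_2^{1/2}+1/n$ and $f_n(s)=s(1+is/\varepsilon_n)^{-1}$. Then $f_n^{[1]}(s,t)=(1+is/\varepsilon_n)^{-1}(1+it/\varepsilon_n)^{-1}$. With $r_n=(1+ix_n/\varepsilon_n)^{-1}$, it follows that $(f_n(x_n),\,r_n\delta(x_n)r_n)\in\mathcal G$.

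Now $\|f_n(x_n)\|_\infty\le\varepsilon_n$, $\|r_n\|_\infty\le1$ and $\|r_n-1\|_2\le\varepsilon_n$. By normality, $r_n\delta(x_n)r_n\to\eta$. So $(0,\eta)\in\mathcal G$, and $\eta=0$. ∎

## 3. A Poincaré inequality in measure

For $\xi\in\mathcal H$ put
$$\kappa(\xi)=\sup_{x\in(N)_1}\ \inf_{y\in(N)_1}\Big(\|x-y\|_2+\max\big\{\|[y,\xi]\|_2,\|[y^*,\xi]\|_2\big\}\Big).$$

**Theorem 3.1.** *For every tracial von Neumann algebra, every bimodule and every vector $\xi$,*
$$d(\xi)\le100\,\kappa(\xi).$$

No bound on $\xi$ is assumed. The proof replaces $\xi$ by the resolvent of a semicircular operator, after recentering and rescaling $\xi$ so as to nearly minimize a log-determinant. The functional is suggested by the link between such determinants and operator scaling; compare [MS].

The first part of the next lemma comes from the usual Dyson equation for operator-valued semicircular elements.

**Lemma 3.2.** *Let $\mathcal H$ be real and $S=S^*\in\mathcal H\cap M$. Put*
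$$R=(S-i)^{-1},\qquad a=E_N\big((1+S^2)^{-1}\big),$$
*and let $P$ be the orthogonal projection of $L^2(M)$ onto $\mathcal H$. Then*
$$E_N(R)=ia,\qquad P(R)=P(\operatorname{Re}R)=aSa.\tag{3.1}$$
*For every projection $p\in N$,*
$$\tau(1-a)=\tau\Big(\frac{S^2}{1+S^2}\Big)\le2\|1-p\|_2^2+\|pSp\|_2^2 .\tag{3.2}$$

*Proof.* We have $\operatorname{Re}R=S(1+S^2)^{-1}$ and $\operatorname{Im}R=(1+S^2)^{-1}$. Odd functions of $S$ lie in the odd tensor degrees of $\mathcal F$, and even functions in the even degrees. Hence $E_N(R)=ia$ and $P(R)=P(\operatorname{Re}R)$.

Write $S=\ell+\ell^*$ with $\ell=\ell(S)$, and let $w\in\mathbb C$ satisfy $|w|>2\|\ell\|_\infty$. The contraction principle gives $G\in N$ with $\|G\|_\infty\le2/|w|$ and $G=(w-\ell^*G\ell)^{-1}$. The vector $\psi=\sum_{n\ge0}(G\ell)^nG\Omega$ satisfies $\psi=G\Omega+G\ell\psi$. Therefore
$$\ell^*\psi=\ell^*G\ell\psi=(w-G^{-1})\psi,\qquad(w-S)\psi=G^{-1}\psi-\ell\psi=\Omega .$$
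Reading off the degrees $0$ and $1$ of $\psi$ gives
$$P\big((w-S)^{-1}\big)=E_N\big((w-S)^{-1}\big)\,S\,E_N\big((w-S)^{-1}\big).$$
By analytic continuation this holds at $w=i$, which proves (3.1).

For (3.2), let $r$ be the left support of $S-pSp=(1-p)S+pS(1-p)$. Then $\tau(r)\le2\tau(1-p)$. Since $R$ and $SR$ are contractions,
$$\tau(1-a)=\|SR\|_2^2=\|rSR\|_2^2+\|(1-r)pSpR\|_2^2\le\tau(r)+\|pSp\|_2^2 .\qquad∎$$

*Proof of Theorem 3.1.* We have $d(\xi)\le d(\xi\oplus\bar\xi)$ and $\kappa(\xi\oplus\bar\xi)\le\sqrt2\,\kappa(\xi)$. Both $d$ and $\kappa$ are $\|\cdot\|_2$-continuous. It therefore suffices to prove $d(\xi)\le65\,\kappa(\xi)$ when $\mathcal H$ is real and $\xi=\xi^*\in\mathcal H\cap M$.

For $\zeta=\zeta^*\in\mathcal H^N\cap M$ and $\beta\in Z(N)_+$, put
$$S=e^{-\beta/2}(\xi-\zeta)e^{-\beta/2},\qquad\Phi(\zeta,\beta)=\tau\big(\log(1+S^2)\big)+\tau(\beta)\ \ge0 .$$
Fix $\theta>0$ and choose $(\zeta,\beta)$ with $\Phi(\zeta,\beta)\le\inf\Phi+\theta^2$. Let $R$ and $a$ be as in Lemma 3.2 for this $S$, and put $k=\kappa(\xi)+\theta$.

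Along a smooth self-adjoint path $S_t$, with $R_t=(S_t-i)^{-1}$, we have
$$\tfrac{d}{dt}\,\tau\big(\log(1+S_t^2)\big)=2\tau\big(\dot S_t\operatorname{Re}R_t\big).\tag{3.3}$$

*Step 1: the resolvent is almost central.* For $y\in N$,
$$[y,R]=-Re^{-\beta/2}[y,\xi]e^{-\beta/2}R,$$
so $\|[y,R]\|_2\le\|[y,\xi]\|_2$. Since $1+2iR$ is unitary, we also have $\|[x,R]\|_2\le\|x\|_2$ for $x\in N$. Writing $u=(u-y)+y$, we get $\|[u,R]\|_2\le\kappa(\xi)$ for every unitary $u\in N$. The maps $E_N$ and $P$ are contractive and bimodular. So by (3.1) the same bound holds for $[u,a]$ and $[u,aSa]$.

Let $z$ and $v$ be the orthogonal projections of $a$ and $aSa$ onto the $N$-central vectors. They lie in the closed convex hulls of the respective unitary orbits. Thus $z\in Z(N)$ with $0\le z\le1$, and $v=v^*\in\mathcal H^N\cap M$, and
$$\|a-z\|_2\le\kappa(\xi),\qquad\|aSa-v\|_2\le\kappa(\xi).\tag{3.4}$$

*Step 2: varying $\zeta$.* Replacing $\zeta$ by $\zeta+te^\beta v$ replaces $S$ by $S_t=S-tv$. By the resolvent identity, $\|R_t-R\|_2\le t\|v\|_2$. By (3.1), $\tau(v\operatorname{Re}R)=\langle aSa,v\rangle=\|v\|_2^2$. Integrating (3.3) over $[0,1]$ gives
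$$-\theta^2\le\Phi(\zeta+e^\beta v,\beta)-\Phi(\zeta,\beta)\le-2\|v\|_2^2+\|v\|_2^2 .$$
So $\|v\|_2\le\theta$, and by (3.4),
$$\|aSa\|_2\le k.\tag{3.5}$$

*Step 3: varying $\beta$.* Let $c=c^*\in Z(N)$ with $\beta+c\ge0$. Replacing $\beta$ by $\beta+tc$ gives a path with $\dot S_t=-\frac12(cS_t+S_tc)$. By (3.3),
$$\tfrac d{dt}\Phi(\zeta,\beta+tc)=\tau\big(c\,(2\operatorname{Im}R_t-1)\big).$$
Moreover $\dot R_t=\frac12R_t(cS_t+S_tc)R_t$, so $\|\dot R_t\|_2\le\|c\|_2$. Since $\tau(c\operatorname{Im}R)=\tau(cz)$, integration over $[0,1]$ gives
$$-\theta^2\le\tau\big(c(2z-1)\big)+\|c\|_2^2 .$$
Apply this first with $c=(\frac12-z)_+$, and then with $c=-r/2$, where $r=1_{[1/2,\infty)}(\beta)$. The two choices give, respectively,
$$\|(\tfrac12-z)_+\|_2\le\theta,\qquad\tau(r)\le4\tau\big(r(1-z)\big)+4\theta^2\le4\tau(1-a)+4\theta^2 .\tag{3.6}$$

*Step 4: conclusion.* The central element $z'=z+(\frac12-z)_+$ satisfies $z'\ge\frac12$ and $\|a-z'\|_2\le k$. Put $p=1_{[1/4,1]}(a)$. Then $(z'-a)(1-p)\ge\frac14(1-p)$ and $\|pa^{-1}\|_\infty\le4$. With (3.5), this yields
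$$\|1-p\|_2\le4k,\qquad\|pSp\|_2\le16k .$$
By (3.2), $\tau(1-a)\le288k^2$. By (3.6), $\tau(r)\le1156k^2=(34k)^2$.

Put $q=p(1-r)$. Then $\|1-q\|_2\le38k$. Since $\beta$ is central and $\beta(1-r)\le\frac12$,
$$\|q(\xi-\zeta)q\|_2\le e^{1/2}\|pSp\|_2\le27k .$$
So $d(\xi)\le65k$. Let $\theta\to0$. ∎

We will apply Theorem 3.1 to $t\xi$ for many values of $t$. The next lemma provides one central vector that works at all these scales.

**Lemma 3.3.** *Let $\xi_n\in\mathcal H_n$ satisfy $\lim_{t\to0}\sup_nd(t\xi_n)=0$. Then there are $\zeta_n\in\mathcal H_n^N$ with the following property. For each $\varepsilon>0$ there is $L<\infty$ such that, for every large $n$, some projection $p\in N$ satisfies*
$$\|1-p\|_2\le\varepsilon,\qquad\|p(\xi_n-\zeta_n)p\|_2\le L .$$

*Proof.* Choose $t_1\ge t_2\ge\dots>0$ with $d(t_k\xi_n)<2^{-k}$ for all $k$ and $n$. Fix $n$. There are central vectors $v_k$ and projections $p_k$ with
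$$\|1-p_k\|_2<2^{-k},\qquad\|p_k(\xi_n-v_k)p_k\|_2<2^{-k}/t_k .$$
Put $w_k=v_{k+1}-v_k$ and $r_k=p_k\wedge p_{k+1}$. Then $\|1-r_k\|_2\le2^{1-k}$ and $\|r_kw_kr_k\|_2\le2^{1-k}/t_{k+1}$.

Since $w_k$ is central, $x\mapsto\langle xw_k,w_k\rangle$ is a normal trace on $N$. Hence $\|r_kw_kr_k\|_2^2=\langle E_{Z(N)}(r_k)w_k,w_k\rangle$. The central projection $z_k=1_{[0,1/2)}(E_{Z(N)}(r_k))$ therefore satisfies
$$\|z_k\|_2\le\sqrt2\,\|1-r_k\|_2\le3\cdot2^{-k},$$
$$\|(1-z_k)w_k\|_2\le\sqrt2\,\|r_kw_kr_k\|_2\le3\cdot2^{-k}/t_{k+1}.$$

Define $\zeta_n=v_1+\sum_{k<n}z_kw_k$. For $m\le n$,
$$\xi_n-\zeta_n=(\xi_n-v_m)+\sum_{k<m}(1-z_k)w_k-\sum_{m\le k<n}z_kw_k .$$
With $p=p_m\prod_{m\le k<n}(1-z_k)$, we obtain $\|1-p\|_2\le7\cdot2^{-m}$ and $\|p(\xi_n-\zeta_n)p\|_2\le4/t_m$. Given $\varepsilon$, choose $m$ with $7\cdot2^{-m}\le\varepsilon$. ∎

## 4. Proof of Theorem B

We write $\delta$ also for its closure on $A=N\cap\operatorname{dom}\bar\delta$. Let $\mathcal H_n$ be the real GNS bimodule of $\phi_{1/n}$, and put
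$$\xi_n=\sqrt{n/2}\;\xi_{\phi_{1/n}},\qquad\delta_n=[\cdot,\xi_n],\qquad\Delta_n=n(1-\phi_{1/n}).$$
The vector $\xi_n$ is real and bounded. For $x,x'\in A$ define $\Gamma(x,x'),\Gamma_n(x,x')\in L^1(N)$ by
$$\tau(\Gamma(x,x')y)=\langle\delta(x)y,\delta(x')\rangle,\qquad\tau(\Gamma_n(x,x')y)=\langle\delta_n(x)y,\delta_n(x')\rangle\qquad(y\in N).$$
Expanding the last inner product gives, with $w=x'^*$,
$$2\Gamma_n(x,x')=w\Delta_n(x)+\Delta_n(w)x-\Delta_n(wx).\tag{4.1}$$
In particular,
$$\|\delta_n(x)\|_2^2=\langle\Delta_nx,x\rangle\le\|\delta(x)\|_2^2 .\tag{4.2}$$

The following lemma adapts a classical argument for the carré du champ [BH, §I.4.2].

**Lemma 4.1.** *For all $x,x'\in A$, $\Gamma_n(x,x')\to\Gamma(x,x')$ in $L^1(N)$.*

*Proof.* The maps $\Gamma_n$ and $\Gamma$ are sesquilinear, with $L^1$-norm at most $\|\delta(x)\|_2\|\delta(x')\|_2$. Also $\delta(\phi_s(x))\to\delta(x)$ as $s\to0$. So we may assume $x,x'\in N\cap\operatorname{dom}\Delta$. Put $w=x'^*$.

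The bilinear form $(\eta,\eta')=\langle\eta,J\eta'\rangle$ is symmetric and satisfies $(b\eta c,\eta')=(\eta,c\eta'b)$. Put $\mathcal E(b,c)=(\delta(b),\delta(c))$. For $y\in A$, the Leibniz rule gives
$$\mathcal E(x,yw)+\mathcal E(w,xy)-\mathcal E(wx,y)=2\langle\delta(x)y,\delta(x')\rangle .$$
Hence $\mathcal E(wx,y)=\tau(hy)$ for $y\in A$, where
$$h=w\Delta(x)+\Delta(w)x-2\Gamma(x,x')\in L^1(N).$$

By symmetry, $(\phi_s)$ extends to a strongly continuous contraction semigroup on $L^1(N)$. For $y\in N$ and $s>0$ we have $\phi_s(y)\in A$, and the spectral theorem gives
$$\tau(\Delta_n(wx)y)=n\int_0^{1/n}\mathcal E(wx,\phi_s(y))\,ds=n\int_0^{1/n}\tau(\phi_s(h)y)\,ds .$$
So $\Delta_n(wx)\to h$ in $L^1$. Since $\Delta_nx\to\Delta x$ and $\Delta_nw\to\Delta w$ in $L^2$, the lemma follows from (4.1). ∎

Now assume (U). Call a vector $\eta$, in any bimodule, *dominated* if $\|[y,\eta]\|_2\le\|\delta(y)\|_2$ for all $y\in A$.

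*Step 1: a uniform bound on dominated vectors.* For $x\in(N)_1$, the element $y=\phi_t(x)$ lies in $A\cap(N)_1$, and $\|\delta(y^*)\|_2=\|\delta(y)\|_2\le t^{-1/2}$. So every dominated $\eta$ satisfies
$$\kappa(t\eta)\le\sup_{x\in(N)_1}\|x-\phi_t(x)\|_2+\sqrt t .$$
By (U) and Theorem 3.1,
$$d(t\eta)\to0\text{ as }t\to0,\text{ uniformly over all dominated }\eta.\tag{4.3}$$

*Step 2: tightness.* By (4.2) the vectors $\xi_n$ are dominated, so Lemma 3.3 provides central vectors $\zeta_n$. We may take them real, by passing to $\frac12(\zeta_n+J\zeta_n)$. By (2.3) we may also take them bounded, at the cost of replacing $L$ by $L+1$.

Then $H_n=\xi_n-\zeta_n$ is a self-adjoint element of the semicircular algebra $M_n$ of $\mathcal H_n$, and $\delta_n=[\cdot,H_n]$. Put $q_{n,K}=1_{(K,\infty)}(|H_n|)$. Applying (3.2) to $H_n/K$ gives $\tau(q_{n,K})\le4\varepsilon^2+2L^2/K^2$ for large $n$. Hence
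$$\lim_{K\to\infty}\limsup_n\tau(q_{n,K})=0.\tag{4.4}$$

*Step 3: vectors in $\mathcal H$.* Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $\mathcal K$ be the Hilbert space ultraproduct of the spaces $L^2(M_n)$. It carries commuting left and right $*$-representations of $N$, which need not be normal. Let $\mathcal H_0\subset\mathcal H$ be the closed span of $\delta(A)A$. By Lemma 4.1, the formula
$$V(\delta(x)y)=(\delta_n(x)y)_n\qquad(x,y\in A)$$
defines an isometry $V:\mathcal H_0\to\mathcal K$. By the Leibniz rule, $\mathcal H_0$ is an $A$-bimodule and $V$ is $A$-bimodular. So is $V^*$, because $A=A^*$.

For $K\in\mathbb N$ let $f_K(s)=\max(-K,\min(s,K))$, and put
$$\eta_K=V^*\big((f_K(H_n))_n\big)\in\mathcal H_0 .$$
For $x\in A$, let $\nu_{n,x}$ be the joint spectral measure, at the vector $x\in L^2(M_n)$, of left and right multiplication by $H_n$. For continuous $f$,
$$\|[x,f(H_n)]\|_2^2=\int|f(s)-f(t)|^2\,d\nu_{n,x}(s,t).\tag{4.5}$$
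Since $f_K$ is $1$-Lipschitz, (4.5) and (4.2) show that $\eta_K$ is dominated.

More generally, let $K_1<L_1<\dots<K_m<L_m$. The functions $g_j=f_{L_j}-f_{K_j}$ are nondecreasing, and their sum is $1$-Lipschitz. So $\sum_j|g_j(s)-g_j(t)|^2\le|s-t|^2$. By (4.5) and (4.2),
$$\bigoplus_{j=1}^m(\eta_{L_j}-\eta_{K_j})\in\mathcal H^{\oplus m}\ \text{ is dominated.}\tag{4.6}$$

*Step 4: $[x,\eta_K]\to\delta(x)$ in $\mathcal H$ for every $x\in A$.* We may assume $x=x^*$, so that $J\delta_n(x)=-\delta_n(x)$. By Lemma 4.1, $h_n=\Gamma_n(x,x)$ converges in $L^1$. Therefore
$$u(C):=\sup_n\tau\big(h_n1_{(C,\infty)}(h_n)\big)^{1/2}\to0\quad\text{as }C\to\infty .$$
By (2.3), every projection $r\in M_n$ satisfies
$$\|r\delta_n(x)\|_2\le2\sqrt C\,\|r\|_2+2u(C).$$

Put $T_{n,K}=[x,H_n-f_K(H_n)]$. Its left support has trace at most $2\tau(q_{n,K})$. Since $s\mapsto s-f_K(s)$ is $1$-Lipschitz, (4.5) gives $\|T_{n,K}\|_2\le\|\delta(x)\|_2$. Consequently
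$$\begin{aligned}\big|\langle\delta(x)-[x,\eta_K],\delta(x)\rangle\big|&=\lim_{n\to\omega}|\langle T_{n,K},\delta_n(x)\rangle|\\&\le\|\delta(x)\|_2\Big(2\sqrt{2C}\,\limsup_n\tau(q_{n,K})^{1/2}+2u(C)\Big).\end{aligned}$$
Let $K\to\infty$, using (4.4), and then $C\to\infty$. We obtain $\langle[x,\eta_K],\delta(x)\rangle\to\|\delta(x)\|_2^2$. Since $\|[x,\eta_K]\|_2\le\|\delta(x)\|_2$, it follows that $\|[x,\eta_K]-\delta(x)\|_2\to0$.

*Step 5: $d(\eta_L-\eta_K)\to0$ as $K,L\to\infty$.* Otherwise there are $\varepsilon>0$ and $K_1<L_1<K_2<\cdots$ such that each $\theta_j=\eta_{L_j}-\eta_{K_j}$ has $d(\theta_j)\ge2\varepsilon$. By (4.3), choose $t>0$ with $d(t\eta)<\varepsilon$ for all dominated $\eta$.

By (4.6), for each $m$ there are central vectors $v_1,\dots,v_m$ and a single projection $p$ with
$$\|1-p\|_2<\varepsilon,\qquad\sum_{j=1}^m\|p(\theta_j-v_j)p\|_2^2<\varepsilon^2/t^2 .$$
Since $d(\theta_j)\ge2\varepsilon$, each summand is at least $\varepsilon^2$. This is impossible for $m\ge t^{-2}$.

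By Step 5 and Lemma 2.1(a), there is $\xi\in\widehat{\mathcal H}$ with $[x,\eta_K]\to[x,\xi]$ for all $x\in N$. By Step 4, $\delta(x)=[x,\xi]$ for all $x\in A$. This proves Theorem B. ∎

## 5. Proof of Theorem A

We first show that every domain in a property (T) algebra has a spectral gap in measure. This takes the place of the non-Γ set.

**Proposition 5.1.** *Let $N$ have property (T), let $D$ be a domain, and let $\varepsilon>0$. There are a finite $F\subset D$ and $\gamma>0$ such that every vector $\xi$ in every bimodule satisfies*
$$\max_{x\in F}\|[x,\xi]\|_2\le\gamma\quad\Longrightarrow\quad d(\xi)\le\varepsilon .$$

*Proof.* Choose $\varepsilon_0>0$ with $100(\varepsilon_0+\sqrt{\varepsilon_0})\le\varepsilon$. Let $F_0$ and $\gamma_0$ be given by property (T) for $\varepsilon_0$. Put $\gamma=\gamma_0/2$, and choose a finite $F=F^*\subset D$ such that every element of $F_0$ is within $\gamma$ of $F$ in $\|\cdot\|_2$.

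Given $\xi$ as in the statement, let $\partial$ be the double of $[\cdot,\xi]$, defined on all of $N$. It is real, and closable by Lemma 2.2. Put $\rho=(1+\partial^*\bar\partial)^{-1}$. For $x\in F$, the spectral theorem gives $\|x-\rho(x)\|_2\le\frac12\|\partial x\|_2\le\gamma$. Since $1-\rho$ is an $L^2$-contraction, $\|x-\rho(x)\|_2\le\gamma_0$ for $x\in F_0$.

So for every $x\in(N)_1$, the element $y=\rho(x)\in(N)_1$ satisfies
$$\|x-y\|_2\le\varepsilon_0,\qquad\|\partial y\|_2^2=\langle x-y,y\rangle\le\varepsilon_0 .$$
Thus $\kappa(\xi)\le\varepsilon_0+\sqrt{\varepsilon_0}$, and Theorem 3.1 applies. ∎

**The four properties of a derivation.** Let $N$ have property (T), and let $\delta:D\to\mathcal H$ be a derivation. Inner in measure implies closable by Lemma 2.1(b), and closable trivially implies norm-closable.

Suppose $\delta$ is norm-closable. Its double is closable by Lemma 2.2, and satisfies (U) by property (T). By Theorem B the double is approximately inner. Projecting onto $\mathcal H$ shows that $\delta$ is approximately inner.

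Suppose $\delta$ is approximately inner. Take $F_k,\gamma_k$ from Proposition 5.1 for $\varepsilon=2^{-k}$, with $F_k$ increasing and $\gamma_k$ decreasing to $0$. Choose $\eta_k\in\mathcal H$ with $\|\delta(x)-[x,\eta_k]\|_2\le\gamma_k/2$ for $x\in F_k$. Then $d(\eta_l-\eta_k)\le2^{-k}$ for $l\ge k$, so Lemma 2.1(a) provides $\xi\in\widehat{\mathcal H}$.

Given $x\in D$, choose $\eta_k'$ in the same way for $F_k\cup\{x\}$. Then $d(\eta_k'-\eta_k)\le2^{-k}$. Hence, in $\widehat{\mathcal H}$,
$$\delta(x)=\lim_k[x,\eta_k']=\lim_k[x,\eta_k]=[x,\xi].$$
This proves the last assertion of Theorem A, and with it (1)⇒(2).

**(2)⇒(3).** A separable algebra has a domain of countable dimension.

**(3)⇒(1).** We adapt the direct sum argument of Guichardet and of [Pe1]. Let the domain $D$ be spanned by contractions $b_1,b_2,\dots$, and suppose $N$ does not have property (T). By (2.2) and Kaplansky's theorem, there are $\varepsilon>0$, GNS vectors $\xi_k\in\mathcal H_k$ of sub-Markov maps, and $x_k\in D\cap(N)_1$ with
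$$\|[b_j,\xi_k]\|_2\le2^{-k}\quad(j\le k),\qquad\|[x_k,\xi_k]\|_2\ge\varepsilon .$$
Then $\delta(x)=\bigoplus_k[x,\xi_k]$ is a derivation from $D$ to $\mathcal H=\bigoplus_k\mathcal H_k$. It is closable, because each coordinate is $L^2$-bounded.

Suppose $\delta=[\cdot,\xi]$ with $\xi\in\widehat{\mathcal H}$. The coordinate projections $P_k$ are $|\cdot|_0$-contractions that tend to $0$ pointwise on $\mathcal H$. So $|P_k\xi|_0\to0$.

The vector $\eta=[x_k,\xi_k]$ is bounded with constant $2$. Hence $\|\eta\|_2\le\|p\eta p\|_2+4\|1-p\|_2$ for every projection $p$, and so $\|\eta\|_2\le4|\eta|_0$. Since $\eta=[x_k,P_k\xi]$, (2.1) gives
$$\varepsilon\le4\,|[x_k,P_k\xi]|_0\le16\,|P_k\xi|_0\to0,$$
a contradiction. ∎

## 6. When ordinary innerness holds

Call a finite $F\subset N$ a *Kazhdan set* if there is $K$ such that
$$\operatorname{dist}(\xi,\mathcal H^N)\le K\max_{x\in F}\|[x,\xi]\|_2$$
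for all bimodules $\mathcal H$ and all $\xi\in\mathcal H$.

**Proposition 6.1.** *If a domain $D$ contains a Kazhdan set, then every norm-closable derivation on $D$ is inner. Conversely, if $D$ has countable dimension and every closable derivation on $D$ is inner, then $D$ contains a Kazhdan set.*

*Proof.* By (2.2), the existence of a Kazhdan set implies property (T). By Theorem A, a norm-closable $\delta$ is then a pointwise limit of inner derivations $[\cdot,\eta_i]$, and we may take $\eta_i\perp\mathcal H^N$. The Kazhdan inequality makes $(\eta_i)$ a Cauchy net in $\mathcal H$. Its limit implements $\delta$.

Suppose $D=\operatorname{span}\{b_1,b_2,\dots\}$ contains no Kazhdan set. Choose unit vectors $\xi_k\perp\mathcal H_k^N$ with $\|[b_j,\xi_k]\|_2\le2^{-k}$ for $j\le k$. The derivation $\bigoplus_k[\cdot,\xi_k]$ on $D$ is closable, since each coordinate is. If a vector $\bigoplus_k\xi_k'$ implemented it, each $\xi_k'-\xi_k$ would be central. Then $\|\xi_k'\|_2\ge1$ for all $k$, which is impossible. ∎

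In a separable II₁ factor, a domain contains a Kazhdan set exactly when $N$ has property (T) and the domain contains a non-Γ set. The nontrivial direction is due to Connes–Jones and Popa; see [Pe1, Theorem 3.2, (a)⇒(b)]. So Theorem A recovers Peterson's theorem, and his hypothesis on the domain is necessary in countable dimension.

Two examples show why the completion is needed in Theorem A.

- Let $N$ be any II₁ factor, and let $h\ge0$ be affiliated with $N$ but not in $L^2(N)$. Put $p_n=1_{[0,n]}(h)$ and $D=\mathbb C1+\bigcup_np_nNp_n$. Then $[\cdot,h]:D\to L^2(N)$ is closable by Lemma 2.1(b). If some $\xi\in L^2(N)$ implemented it, then $h-\xi$ would be scalar, which is impossible.
- The algebra $\ell^\infty(\mathbb N)$ has property (T), since its unit ball is $\|\cdot\|_2$-compact. For any finite $F$, one can make $\max_{x\in F}|x(i)-x(j)|$ arbitrarily small with $i\ne j$. The bimodule $\mathbb C$, with left action at $i$ and right action at $j$, shows that $F$ is not a Kazhdan set. So every domain of countable dimension carries a non-inner closable derivation.

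## 7. Proof of Corollary C

Let $N$ be $L^2$-rigid. Put $Q=N\bar\otimes N^{\mathrm{op}}$, so that $\mathcal H=L^2(Q)$ is the coarse bimodule. Since $\overline{\mathcal H}\cong\mathcal H$, Lemma 2.2 and Theorem B, applied to the double, show that
$$\text{every norm-closable derivation into }\mathcal H\text{ is a pointwise limit of a sequence of inner derivations.}\tag{7.1}$$

**Part 1.** Let $D$ be a finitely generated domain. We use the following facts from [CN, §1.3].

- The space $\mathrm{Der}_{1\otimes1}$ of derivations $\delta:D\to\mathcal H$ with $1\otimes1\in\operatorname{dom}\delta^*$ consists of closable derivations and contains the inner ones.
- The free Stein dimension $\sigma(D,\tau)$ is the $Q$-dimension of the closure of $\mathrm{Der}_{1\otimes1}$ under pointwise convergence.
- The closure of the inner derivations has $Q$-dimension $1-\dim_Q\mathcal H^N$.

By (7.1) the two closures coincide. Hence $\sigma(D,\tau)=1-\dim_Q\mathcal H^N$, which does not depend on $D$. If $N$ is diffuse, then $\mathcal H^N=0$ and $\sigma(D,\tau)=1$.

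**Part 2.** The derivation $\partial=\partial_{X:B}$ is defined on $B[X]$ by $\partial|_B=0$ and $\partial X=1\otimes1$ [V]. Put $\hat x=x\otimes1-1\otimes x^{\mathrm{op}}\in Q$, so that $[x,\eta]=\hat x\eta$ for $\eta\in\mathcal H$.

If $\partial$ were norm-closable, (7.1) would give $\eta_j\in L^2(Q)$ with $\hat X\eta_j\to1$ and $\hat b\eta_j\to0$ for all $b\in B$. The first limit forces the kernel projection of the self-adjoint operator $\hat X$ to vanish. So $\hat X$ is invertible in the algebra of operators affiliated with $Q$, and $\eta_j\to\hat X^{-1}$ in measure. Then $\hat b\hat X^{-1}=0$, so $\hat b=0$ and $b$ is scalar. This contradicts $B\neq\mathbb C1$.

Finally, suppose $J(X:B)$ exists in $L^1(N)$. Then the functional
$$m\mapsto\langle\partial m,1\otimes1\rangle=\tau(J(X:B)\,m)$$
is $\|\cdot\|_\infty$-bounded on $B[X]$. For $b,c\in B[X]$, the identity
$$b\,\partial(m)\,c=\partial(bmc)-\partial(b)mc-bm\,\partial(c)$$
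shows that $m\mapsto\langle\partial m,b^*(1\otimes1)c^*\rangle$ is $\|\cdot\|_\infty$-bounded too. The vectors $b^*(1\otimes1)c^*$ span a dense subspace of $\mathcal H$. So $\partial$ is norm-closable, which we have just excluded. ∎
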